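\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\tg}{\mathfrak{tg}}
\newcommand{\um}{\mathfrak u^-}
\newcommand{\upl}{\mathfrak u^+}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\HH}{\mathrm H}
\newcommand{\ua}{^{\uparrow}}
\newcommand{\da}{^{\downarrow}}
\newcommand{\Dnc}{\Delta^+_{\mathrm{nc}}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Pieri's rule and homology of unitarizable modules}
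\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the $\mf u$-homology formulas of Huang, Lam and To for
unitarizable highest weight modules over $\mf{gl}_\infty$, $\mf{sp}_\infty$ and
$\mf{so}_\infty$. It is one induction on the number of boxes of a Young diagram, and its
tools are Pieri's rule, the Casimir element, the contravariant form and a long exact
sequence. The corresponding cases of Enright's formula in finite rank follow.
\end{abstract}

\maketitle

\section{Introduction}

Kostant's theorem \cite{Ko} expresses the $\mf u$-homology of a finite dimensional
irreducible module as a sum over coset representatives in the Weyl group. Enright
\cite{E} found a formula of the same shape for the unitarizable highest weight modules of
a Hermitian symmetric pair, in which the Weyl group is replaced by a reflection subgroup
depending on the highest weight. His proof, and its extension by Boe and Hunziker
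\cite{BH}, rely on the equivalences of categories of Enright and Shelton \cite{ES}.

Huang, Lam and To \cite[Theorem 4.4]{HLT} established Enright's formula for the classical
Lie algebras of infinite rank. They start from a description of the homology in terms of
the Weyl group of a second, dual, Lie algebra. That description requires Kostant's theorem
for integrable modules over the dual algebra, and a way to transfer it: either super
duality \cite{CLW}, or two Howe dualities and a comparison of Casimir eigenvalues
\cite{CK,CKW}. Sam, Snowden and Weyman \cite{SSW} later computed the same groups as
syzygies of modules of covariants, from the Borel--Weil--Bott theorem, classical invariant
theory and the modification rules for universal characters.

In this paper we prove the theorem of Huang, Lam and To (Theorem~\ref{main} below)
directly. No known homology or character formula is used, and neither is a duality, an
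equivalence of categories, or the positivity of the Hermitian form. The constituents of
the homology are labelled by Young diagrams. To find the multiplicity of a diagram, we
remove any one of its corner boxes and tensor the module with the natural representation.
The resulting long exact sequence expresses the multiplicity through those of smaller
diagrams, because its connecting maps are either all zero or all isomorphisms. The three
types are treated together.

The ingredients of this argument have well known sources. Tensoring with a finite
dimensional module is the translation principle of Jantzen and Zuckerman \cite{J,Z}, and
the shift of degree across a wall goes back to Demazure \cite{D} and, for
$\mf u$-cohomology, to Vogan \cite{V}. Translation is a basic tool for Hermitian symmetric
pairs in \cite{ES} and, with the natural representation, in \cite{BS}. Cox, De Visscher and
Martin \cite{CDM} combine the addition and removal of boxes with a reflection group
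acting on columns in their study of Brauer algebras. The use of complementary sequences
to pass to Enright's group is taken from \cite{HLT}, and Lemma~\ref{weyl} is a version of
the comparison made there. Our contribution is the observation that, for the modules at
hand, translation by the natural representation gives a closed recursion that determines
the homology.

Section~\ref{P} fixes the notation and recalls the standard facts that we use.
Section~\ref{data} contains two lemmas on adding and removing a box. The homology formula
is proved in Section~\ref{sec:main}. In Section~\ref{finite} we deduce Enright's formula in
finite rank, in the same generality as \cite[Theorem 5.1]{HLT}.

Throughout, the ground field is $\C$, $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. The
column lengths of a partition $\pi$ are written $\pi'_1,\pi'_2,\dots$.

\section{Preliminaries}\label{P}

\subsection{Lie algebras of infinite rank}
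Let $\g$ be one of the finitary Lie algebras $\mf{gl}_\infty$, $\mf{sp}_\infty$,
$\mf{so}_\infty$; we speak of types A, C, D. Put $I=\Z$ in type A and $I=\N$ otherwise.
Weights of the diagonal Cartan subalgebra $\h$ are formal sums $\sum_{i\in I}\xi_i\ep_i$.
To treat the types alike, set
\[
e_i=\ep_i\quad(i>0),\qquad e_i=-\ep_i\quad(i\le0),\qquad \beta_{ij}=-e_i-e_j .
\]
The positive compact roots are the $\ep_i-\ep_j$ with $0<i<j$ or $i<j\le0$. The set
$\Dnc$ of positive noncompact roots and the weight $\rho$ are as follows.
\[
\begin{array}{c|c|c}
 &\Dnc&\rho\\ \hline
\mathrm A&\{\beta_{ij}\mid i\le0<j\}&\sum_i(\frac14-i)\ep_i\\[2pt]
\mathrm C&\{\beta_{ij}\mid i\le j\}&-\sum_i i\,\ep_i\\[2pt]
\mathrm D&\{\beta_{ij}\mid i<j\}&\sum_i(1-i)\ep_i
\end{array}
\]
The summand $\frac14\sum_i\ep_i$ in type A is added for convenience. It is fixed by the
Weyl group, so it has no effect on the final formula.

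We have $\g=\um\oplus\mf l\oplus\upl$, where $\mf l\supset\h$ has the compact roots and
the abelian subalgebras $\mf u^\pm$ have the roots $\pm\Dnc$. Let $W_0$ be the Weyl group of
$\mf l$. For a $\g$-module $M$ we write $\HH_k(M)$ for the $\mf l$-module $\HH_k(\um;M)$,
the homology of the complex $\bigwedge^\bullet\um\otimes M$.

Let $E$ be the natural $\mf l$-module with weights $e_i$, $i\in I$. In type A it is a sum
$E^-\oplus E^+$, corresponding to $i\le0$ and $i>0$. As an $\mf l$-module, $\um$ is
$E^-\otimes E^+$, $S^2E$, $\bigwedge^2E$ in types A, C, D respectively.

\subsection{The unitarizable modules}
A \emph{diagram} $\mu$ is a partition in types C and D, and a pair of partitions
$(\mu^-,\mu^+)$ in type A. In the last case we put $\mu_i=\mu_i^+$ and $\mu_{1-i}=\mu_i^-$
for $i\in\N$, so that the rows are always indexed by $I$. The number of boxes is $|\mu|$.
Fix $d\in\Z_+$ and let $\La(\mu)=\La(\emptyset)+\sum_i\mu_ie_i$. The weight
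$\La(\emptyset)$ and the \emph{admissible} diagrams $\la$ are defined by the following table.
\[
\begin{array}{c|c|c}
 &\La(\emptyset)&\la\text{ is admissible if}\\ \hline
\mathrm A&d\sum_{i\le0}e_i&(\la^-)'_1+(\la^+)'_1\le d\\[2pt]
\mathrm C&\frac d2\sum_ie_i&\la'_1+\la'_2\le d\\[2pt]
\mathrm D&d\sum_ie_i&\la'_1\le d
\end{array}
\]
Let $L(\mu)$ and $F(\mu)$ be the irreducible modules with highest weight $\La(\mu)$ over
$\g$ and $\mf l$ respectively. For an arbitrary highest weight $\xi$ we write $L(\g,\xi)$ and
$L(\mf l,\xi)$.

\begin{rem}
Types A, C, D are the cases $\overline\g=\mf a,\mf c,\mf d$ of \cite{HLT}. The central
extension $\overline\g_\infty$ used there is a direct sum of ideals $\g\oplus\C K$, and $K$
acts by a scalar, so we omit it. The weight $\overline\La^{\g}(\la,d)$ of \cite{HLT}
restricts to $\La(\la)$, and the condition $(\la,d)\in\mathcal D(\g)$ is admissibility. Thus
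the $L(\la)$ with $\la$ admissible are exactly the unitarizable modules in
\cite[Theorem 4.4]{HLT}.
\end{rem}

Up to the character $\La(\emptyset)$, the $F(\mu)$ are the Schur modules of $E$, or of $E^-$
and $E^+$. Pieri's rule \cite[I, (5.16), (5.17)]{M} gives the following multiplicity free
decompositions.
\begin{itemize}
\item[(P1)] $F(\mu)\otimes E$ is the sum of the $F(\nu)$ with $\nu$ obtained from $\mu$ by
adding a box.
\item[(P2)] $\um\otimes F(\mu)$ is the sum of the $F(\nu)$ with $\nu$ obtained by adding two
boxes: one to each partition in type A, in different columns in type C, and in different
rows in type D.
\end{itemize}
Since $L(\la)$ is a quotient of $S(\um)\otimes F(\la)$, the complex
$\bigwedge^\bullet\um\otimes L(\la)$ is a direct sum of modules $F(\mu)$. So we have to
compute the multiplicities
\[
h_k(\la,\mu)=\dim\HH_k(L(\la))_\mu,\qquad\text{where }X_\mu=\Hom_{\mf l}(F(\mu),X).
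\]
Give the weight $\La(\emptyset)+\sum a_ie_i$ the \emph{degree} $\sum a_i$. Then $F(\mu)$ has
degree $|\mu|$, and $\bigwedge^k\um\otimes L(\la)$ lies in degrees $\ge|\la|+2k$. Also
$\HH_0(L(\la))=F(\la)$.

\subsection{Lie algebras of finite rank}\label{trunc}
For $m,n\in\N$, with $n\ge2$ in type D, let $I'=\{i\in I\mid -m<i\le n\}$. Let
$\tg\subset\g$ be the corresponding subalgebra $\mf{gl}(m+n)$, $\mf{sp}(2n)$ or
$\mf{so}(2n)$. A diagram $\mu$ \emph{fits} if $\mu_i=0$ for all $i\notin I'$.

Truncation is the exact functor that keeps the weight spaces of the weights
$\La(\emptyset)+\sum_{i\in I'}a_ie_i$. It kills $F(\mu)$ if $\mu$ does not fit. If $\mu$ fits,
it takes $L(\mu)$ and $F(\mu)$ to the irreducible modules over $\tg$ and $\mf l\cap\tg$ with
the restricted highest weight, since $\tg+\h$ is a standard Levi subalgebra. All the
coefficients $a_i$ occurring in $L(\la)$ and in $\um$ are nonnegative, so for $\la$ that fits
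the truncation of $\bigwedge^\bullet\um\otimes L(\la)$ is the analogous complex for $\tg$.
Hence \emph{$h_k(\la,\mu)$ may be computed over any $\tg$ for which $\la$ and $\mu$ fit}.
When working over $\tg$ we keep the symbols $\mf l$, $\mf u^\pm$, $E$, $L(\la)$, $F(\mu)$.

Write $\La(\mu)+\rho=\sum_ix_i(\mu)e_i$ and put
\[
c(\mu)=\sum_{i\in I}\bigl(x_i(\mu)^2-x_i(\emptyset)^2\bigr).
\]
Take the invariant form on $\tg$ for which the $e_i$ are orthonormal, and dual bases
$u_\alpha$ of $\um$ and $v_\alpha$ of $\upl$. After adding a constant, and in type A a
multiple of the identity matrix, the Casimir element of $\tg$ becomes
\begin{equation}\label{casimir}
\Omega=\Omega_{\mf l}+2\sum_\alpha u_\alpha v_\alpha ,
\end{equation}
where $\Omega_{\mf l}$ is central in $U(\mf l)$ and acts on $L(\mf l,\xi)$ by
$|\xi+\rho|^2-|\La(\emptyset)+\rho|^2$. Thus $\Omega_{\mf l}$ acts on $F(\mu)$, and $\Omega$
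acts on $L(\mu)$, by $c(\mu)$. We need the quadratic case of the Casselman--Osborne lemma
\cite{CO}:
\begin{equation}\label{CO}
\text{the action of $\Omega$ on a $\tg$-module $M$ induces $\Omega_{\mf l}$ on $\HH_k(M)$.}
\end{equation}
Indeed, if $Q_\bullet$ is a free $U(\tg)$-resolution of $M$, then $\HH_k(M)$ is the homology
of $Q_\bullet/\um Q_\bullet$, on which $\Omega=\Omega_{\mf l}$ by \eqref{casimir}.

\section{Numerical data of the diagrams}\label{data}

Call the numbers $x_i(\mu)$ the \emph{particles} of $\mu$. A partition $\pi$ belonging to
$\mu$ contributes the particles $s+\pi_i-i$, $i\in\N$. Here $s=\frac d2$ in type C and
$s=d+1$ in type D, while in type A we have $s=\frac14$ for $\mu^+$ and $s=d+\frac34$ for
$\mu^-$. By \cite[I, (1.7)]{M}, the remaining elements of $s+\Z$ are
\[
s+j-1-\pi'_j\qquad(j\in\N).
\]
We call them the \emph{holes} of $\mu$. Thus particles correspond to rows and holes to
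columns. Together they partition a set $P=-P$, which is $\Z$ or $\frac12+\Z$ or, in type A,
the union of the two cosets $\pm\frac14+\Z$. The hole sets of all diagrams are obtained from
any one of them by exchanging finitely many holes for equally many particles within each
coset.

\begin{definition}
A \emph{bond} of $\mu$ is a set of two holes whose sum is an integer or, in type D only, a
set consisting of one hole. The diagram $\mu$ is \emph{singular} if some bond has sum zero,
and \emph{regular} otherwise. The number of bonds with negative sum is denoted by
$\inv(\mu)$.

We write $\mu\sim\nu$, and call $\mu$ and $\nu$ \emph{linked}, if both are regular and there
is a bijection $p\mapsto\sigma(p)p$ from the holes of $\mu$ to those of $\nu$, where
$\sigma(p)=\pm1$ and the number of minus signs is finite and, in type C, even. A hole $0$
may carry either sign.
\end{definition}

Linkage is an equivalence relation on regular diagrams. In type A a bond has one hole in
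each coset, and a linkage has equally many minus signs in the two cosets. A diagram is
regular if and only if its holes have distinct absolute values and, in type D, are nonzero.
The smallest sum of a bond of $\la$ is
\[
d+1-(\la^-)'_1-(\la^+)'_1,\qquad d+1-\la'_1-\la'_2,\qquad d+1-\la'_1
\]
in types A, C, D. Hence \emph{$\la$ is admissible if and only if it is regular and
$\inv(\la)=0$}.

Replacing a hole $a$ by $b$ replaces the particle $b$ by $a$, and so adds $a^2-b^2$ to the
sum defining $c$. In particular, linked diagrams have the same value of $c$.

Two diagrams are \emph{neighbours} if they differ by one box, that is, by moving one hole a
distance $1$. Given a diagram $\nu$ and a number $t$, define $p$ by $t=c(\nu)+2p-1$. Then
$\nu$ has at most two neighbours on which $c$ takes the value $t$:
\begin{equation}\label{moves}
\begin{aligned}
\nu\ua&:\ \text{move the hole $p$ to $p-1$ (a box is added)},\\
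\nu\da&:\ \text{move the hole $-p$ to $1-p$ (a box is removed)}.
\end{aligned}
\end{equation}
Each exists exactly when its move starts at a hole of $\nu$ and ends at a particle. If both
exist, the two boxes lie in one column if and only if the same hole is moved, that is,
$p=0$. They lie in one row if and only if the same particle is moved, that is, $p=1$.

\begin{lem}\label{wall}
Let $\nu$ and $t$ be as above.
\begin{itemize}
\item[i.] If $\nu$ is regular and both $\nu\ua$ and $\nu\da$ exist, then they are not linked,
and $F(\nu\ua)$ does not occur in $\um\otimes F(\nu\da)$.
\item[ii.] If $\nu$ is singular and one of $\nu\ua,\nu\da$ exists and is regular, then both
exist, they are linked, $\inv(\nu\ua)=\inv(\nu\da)+1$, and $F(\nu\ua)$ occurs in
$\um\otimes F(\nu\da)$.
\end{itemize}
\end{lem}

\begin{proof}
i. Both $p$ and $-p$ are holes of $\nu$, so $p=0$ and the type is C. The two neighbours
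have no hole $0$ and differ in the sign of a single hole, so they are not linked. The two
boxes lie in one column, and (P2) applies.

ii. Let the regular neighbour $\kappa$ arise by moving the hole $a$ to $b$. Every bond of
$\nu$ with sum zero contains $a$. So there is exactly one such bond, $\{a,-a\}$, and $a=0$ is
possible only in type D. As $-a$ is a hole of $\nu$ and $b$ is not, $-b\ne a$. If $-b$ were a
hole of $\nu$, then $b$ and $-b$ would be two different holes of $\kappa$, contrary to
regularity. Hence the other move in \eqref{moves}, from $-a$ to $-b$, is possible. Its result
is obtained from $\kappa$ by negating the two holes $b$ and $-a$, or $b$ alone if $a=0$.
Therefore $\nu\ua\sim\nu\da$.

Follow the bonds from $\nu\da$ through $\nu$ to $\nu\ua$. The sum of $\{a,-a\}$ takes the
values $1,0,-1$. The sum of any other bond is a nonzero integer at each stage and changes by
at most $1$ at each step, so it keeps its sign. This gives $\inv(\nu\ua)=\inv(\nu\da)+1$.

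Finally, in type A the holes $p$ and $-p$ belong to different partitions. In type C we have
$p=\pm a\neq0$. In type D we have $p\ne1$, because $p-1$ is a hole of the regular diagram
$\nu\ua$. In each case (P2) gives the last assertion.
\end{proof}

\begin{lem}\label{chamber}
Let $\la$ and $\nu$ be regular diagrams.
\begin{itemize}
\item[i.] If they are neighbours, then $\inv(\la)=\inv(\nu)$.
\item[ii.] The number of neighbours of $\nu$ linked to $\la$ equals the number of neighbours
of $\la$ linked to $\nu$.
\item[iii.] If they are linked and both admissible, then $\la=\nu$.
\end{itemize}
\end{lem}

\begin{proof}
i. As in the last proof, the sum of each bond keeps its sign.

ii. Both numbers are at most $1$ by Lemma~\ref{wall}(i). Suppose that $\mu\sim\la$ by means
of signs $\sigma$, and that $\nu$ arises from $\mu$ by moving the hole $a$ to $b$. The holes
of $\nu$ have distinct absolute values, so $\sigma(a)b$ is not a hole of $\la$. Moving
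$\sigma(a)a$ to $\sigma(a)b$ gives a neighbour of $\la$, and the same signs link $\nu$ to it.
The converse holds by symmetry.

iii. If there are any minus signs, the holes carrying them include a bond of $\la$. Its
negative is a bond of $\nu$, and the two sums cannot both be positive.
\end{proof}

\section{$\um$-homology formulas in infinite rank}\label{sec:main}

Fix an admissible diagram $\la$ and an arbitrary diagram $\nu$. Let $\nu\ua,\nu\da$ be the
neighbours of $\nu$ with $c=c(\la)$, and let $\la\ua,\la\da$ be the neighbours of $\la$ with
$c=c(\nu)$. A term involving a diagram that does not exist is read as zero.

In the next two lemmas we work over $\tg$, with $m=n$ sufficiently large in terms of $d$,
$\la$ and $\nu$. Put $L=L(\la)$. Let $V$ be the natural $\tg$-module in types C and D, and
the sum of the natural module and its dual in type A. Then $V=E\oplus E^*$ as an
$\mf l$-module, with $\um E^*\subset E$ and $\um E=0$.

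\begin{lem}\label{les}
There is an exact sequence
\[
\cdots\to\HH_k(L)_{\nu\da}\to\HH_k(L\otimes V)_\nu\to\HH_k(L)_{\nu\ua}
\xrightarrow{\ \delta\ }\HH_{k-1}(L)_{\nu\da}\to\cdots .
\]
If $\nu$ is regular, then $\delta=0$.
\end{lem}

\begin{proof}
The sequence $0\to L\otimes E\to L\otimes V\to L\otimes E^*\to0$ of
$(\mf l+\um)$-modules gives
\begin{equation}\label{big}
\cdots\to\HH_k(L)\otimes E\to\HH_k(L\otimes V)\to\HH_k(L)\otimes E^*
\to\HH_{k-1}(L)\otimes E\to\cdots .
\end{equation}
By \eqref{CO}, $\HH_k(L)$ contains only modules $F(\mu)$ with $c(\mu)=c(\la)$. Applying
$\Hom_{\mf l}(F(\nu),-)$ and (P1), we get the stated sequence.

The differential of $\bigwedge^\bullet\um\otimes L$ is $\sum\iota_\alpha\otimes u_\alpha$,
where $\iota_\alpha$ is contraction with $v_\alpha$. The $\iota_\alpha$ anticommute with it,
so they act on homology, and the connecting map of \eqref{big} is
$z\otimes v\mapsto\sum\iota_\alpha z\otimes u_\alpha v$. This is composed of the action of
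$\um$ on $V$ and the $\mf l$-homomorphism
\[
\HH_k(L)\to\um\otimes\HH_{k-1}(L),\qquad z\mapsto\sum u_\alpha\otimes\iota_\alpha z .
\]
Hence $\delta=0$ unless $F(\nu\ua)$ occurs in $\um\otimes F(\nu\da)$. For regular $\nu$ this is
excluded by Lemma~\ref{wall}(i).
\end{proof}

Let $M$ be the generalized eigenspace of $\Omega$ in $L\otimes V$ for the eigenvalue
$c(\nu)$. It is a direct summand, and by \eqref{CO}
\begin{equation}\label{MV}
\HH_k(L\otimes V)_\kappa=\HH_k(M)_\kappa\qquad\text{whenever }c(\kappa)=c(\nu).
\end{equation}

\begin{lem}\label{tensor}
We have $M\cong\bigoplus_\kappa L(\kappa)$, where $\kappa$ runs over the regular diagrams
among $\la\ua$ and $\la\da$. These $\kappa$ are admissible.
\end{lem}

\begin{proof}
The last assertion follows from Lemma~\ref{chamber}(i). By \eqref{big},
$\HH_0(L\otimes V)$ is isomorphic to an $\mf l$-submodule of $F(\la)\otimes V$. By Pieri's
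rule, this tensor product contains $F(\kappa)$ once for each neighbour $\kappa$ of $\la$. Its
only other highest weights are $\La(\la)-e_n$ and, in type A, $\La(\la)-e_{1-n}$. Their
$\Omega_{\mf l}$-eigenvalues tend to infinity with $n$, so they differ from $c(\nu)$. By
\eqref{CO}, $\HH_0(M)$ therefore embeds in $F(\la\ua)\oplus F(\la\da)$.

The degrees in $M$ are bounded below, so $M$ is a quotient of $S(\um)\otimes\HH_0(M)$ as an
$\mf l$-module. It follows that
\begin{equation}\label{star}
\text{neither $F(\la\ua)$ nor $F(\la\da)$ occurs in $\um\otimes M$.}
\end{equation}
Indeed, the only occurrence allowed by the degrees is that of $F(\la\ua)$ in
$\um\otimes F(\la\da)$, and Lemma~\ref{wall}(i) excludes it.

The product of the contravariant forms on $L$ and $V$ is nondegenerate. It remains so on
$M$, since $\Omega$ is self-adjoint. The space of invariants $M^{\upl}$ is the orthogonal
complement of $\um M$, so it has the same character as $\HH_0(M)$. By \eqref{star} it meets
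$\um M$ trivially, and thus $M=M^{\upl}\oplus\um M$. Consequently $M^{\upl}$ generates $M$,
and each $F(\kappa)\subset M^{\upl}$ generates a highest weight module with no further
$\upl$-invariants, which must be $L(\kappa)$. So $M$ is the direct sum of the $L(\kappa)$ with
$\kappa\in\{\la\ua,\la\da\}$ and $\HH_0(M)_\kappa\ne0$.

To see which $\kappa$ occur, use \eqref{MV} and Lemma~\ref{les} with $\kappa$ in place of
$\nu$. Note that $\la$ is one of $\kappa\ua,\kappa\da$. If $\kappa$ is regular, then
$\delta=0$, and $\HH_0(L)_\la\neq0$ gives $\HH_0(M)_\kappa\ne0$.

Let $\kappa$ be singular. As $\inv(\la)=0$, Lemma~\ref{wall}(ii) shows that
$\la=\kappa\da$, that $\eta=\kappa\ua$ exists, and that $F(\eta)\subset\um\otimes F(\la)$.
View $z\in F(\eta)$ in the parabolic Verma module $S(\um)\otimes F(\la)$. Since
$c(\eta)=c(\la)$, equation \eqref{casimir} gives $\sum u_\alpha(v_\alpha z)=0$. Here
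$v_\alpha z\in F(\la)$, so all $v_\alpha z$ vanish. Thus $F(\eta)$ generates a proper
submodule and maps to zero in $L$. In other words, $F(\eta)\subset\um\otimes L$ consists of
cycles. There are no boundaries in degree $|\la|+2$, so $\HH_1(L)_\eta\ne0$. In the exact
sequence
\[
\HH_1(M)_\kappa\to\HH_1(L)_\eta\to\HH_0(L)_\la\to\HH_0(M)_\kappa\to\HH_0(L)_\eta
\]
the first term is zero by \eqref{star}, the middle term has dimension one, and the last term
is zero. Hence $\HH_0(M)_\kappa=0$.
\end{proof}

\begin{prop}\label{diagram}
For every admissible $\la$ and every $k\in\Z_+$,
\[
\HH_k(L(\la))\cong\bigoplus_{\mu\sim\la,\ \inv(\mu)=k}F(\mu).
\]
\end{prop}

\begin{proof}
Let $\chi_k(\la,\mu)$ be $1$ if $\mu\sim\la$ and $\inv(\mu)=k$, and $0$ otherwise. We prove
$h_k(\la,\mu)=\chi_k(\la,\mu)$ for all $k$ and all admissible $\la$ by induction on $|\mu|$.
For $\mu=\emptyset$, both sides are $1$ if $\la=\emptyset$ and $k=0$, and are $0$ otherwise,
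by degrees and by Lemma~\ref{chamber}(iii). Both sides vanish if $c(\mu)\ne c(\la)$.

So let $\mu\ne\emptyset$ and $c(\mu)=c(\la)$. Remove a box from $\mu$ to obtain a diagram
$\nu$. Then $\mu=\nu\ua$. By \eqref{MV}, Lemma~\ref{tensor} and the induction hypothesis,
\begin{equation}\label{ind}
\dim\HH_k(L\otimes V)_\nu=\chi_k(\la\ua,\nu)+\chi_k(\la\da,\nu).
\end{equation}
If $\nu$ is singular, this is zero for all $k$. Then $\delta$ in Lemma~\ref{les} is an
isomorphism, and induction and Lemma~\ref{wall}(ii) give
\[
h_k(\la,\mu)=h_{k-1}(\la,\nu\da)=\chi_{k-1}(\la,\nu\da)=\chi_k(\la,\mu).
\]
If $\nu$ is regular, then $\delta=0$. By \eqref{ind} and Lemma~\ref{chamber}(i),(ii),
\[
h_k(\la,\mu)+h_k(\la,\nu\da)=\chi_k(\la\ua,\nu)+\chi_k(\la\da,\nu)
=\chi_k(\la,\mu)+\chi_k(\la,\nu\da).
\]
The terms with $\nu\da$ cancel by induction.
\end{proof}

It remains to put the answer in Enright's notation. Let $\la$ be admissible and write
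$x=\La(\la)+\rho=\sum x_ie_i$. Let $\Psi$ be the set of $\alpha\in\Dnc$ with
$\langle x,\alpha^\vee\rangle=0$.\footnote{In \cite{HLT} this condition is written with a
bilinear form. It is meant to include the contribution of the level, as Lemma 4.2 of that
paper shows.} Following \cite{E}, let $\Phi$ consist of the $\beta\in\Dnc$ such that
\begin{itemize}
\item[(a)] $\langle x,\beta^\vee\rangle\in\N$;
\item[(b)] $\beta$ is orthogonal to $\Psi$;
\item[(c)] in type C, $\beta$ is short whenever there is a long root in $\Psi$.
\end{itemize}
The reflections in the roots of $\Phi$ generate a group $W(\la)$. The roots whose reflections
lie in $W(\la)$ form a root system $\Delta(\la)$, with the positive system inherited from
$\g$. Let $W^0_k(\la)$ be the set of minimal length representatives of
$W(\la)/(W(\la)\cap W_0)$ of length $k$, lengths being taken with respect to $\Delta(\la)$.
Write $[y]^+$ for the $\mf l$-dominant weight in the $W_0$-orbit of $y$.

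\begin{lem}\label{weyl}
The map $w\mapsto[w^{-1}x]^+-\rho$ is a bijection from $W^0_k(\la)$ onto the set of weights
$\La(\mu)$ with $\mu\sim\la$ and $\inv(\mu)=k$.
\end{lem}

\begin{proof}
The number $\langle x,\beta_{ij}^\vee\rangle$ is $-x_i-x_j$ if $i\ne j$, and $-x_i$ if $i=j$.
Let $J$ be the set of indices that occur in no root of $\Psi$. Thus $i\in J$ if and only if
$-x_i$ is a hole of $\la$, or $x_i=0$ in type D. By regularity, every nonzero hole is $-x_i$
for some $i\in J$, and in type D the number $0$ is a particle.

Two roots in $\Dnc$ are orthogonal exactly when they have no common index. So the roots in
$\Dnc$ that pair integrally with $x$ and satisfy (b) and (c) are the $\beta_{ij}$ with
$i,j\in J$, where $i=j$ is allowed only if $0$ is a hole. To such a root $\beta$ attach the set
\[
B_\beta(x)=\{-x_i,-x_j\},\quad\text{with $0$ deleted in type D, and with $0$ adjoined if $i=j$.}
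\]
This is a bijection onto the bonds of $\la$, and $B_\beta(x)$ has sum
$\langle x,\beta^\vee\rangle$. All these sums are positive, so the roots just described form
$\Phi$.

The set $J$ is infinite, in type A on both sides of $0$. Hence $W(\la)$ is a full classical
Weyl group on the $\ep_i$, $i\in J$. It consists of the finitary permutations in type A, the
signed permutations if $0$ is a hole, and the even signed permutations otherwise. The positive
noncompact roots of $\Delta(\la)$ are those in $\Phi$, its compact roots generate the
parabolic subgroup $W(\la)\cap W_0$, and $x$ is strictly dominant for $\Delta(\la)$.
Therefore $w\mapsto y=w^{-1}x$ identifies the minimal coset representatives with the
$y\in W(\la)x$ that are dominant for the compact roots of $\Delta(\la)$, and the length of $w$
is the number of $\beta\in\Phi$ with $\langle y,\beta^\vee\rangle<0$.

Such a weight $y=\sum y_ie_i$ is determined by its set of coordinates. The sets that occur
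arise from the particles of $\la$ by negating finitely many nonzero $x_i$ with $i\in J$, that
is, by exchanging them with the holes $-x_i$. In type A equally many must be taken from each
coset. In type C their number must be even unless $0$ is a hole. In type D there is no
condition, since the particle $0$ absorbs a sign. These are exactly the particle sets of the
diagrams $\mu\sim\la$, and $[y]^+=\La(\mu)+\rho$. Finally, $\beta\mapsto B_\beta(y)$ is a
bijection from $\Phi$ onto the bonds of $\mu$, and $B_\beta(y)$ has sum
$\langle y,\beta^\vee\rangle$. So $w$ has length $\inv(\mu)$.
\end{proof}

Proposition~\ref{diagram} and Lemma~\ref{weyl} together prove \cite[Theorem 4.4]{HLT}:

\begin{thm}\label{main}
Let $\g$ be of type A, C or D, let $d,k\in\Z_+$, and let $\la$ be admissible. There is an
isomorphism of $\mf l$-modules
\[
\HH_k\bigl(\um;L(\g,\La(\la))\bigr)\cong
\bigoplus_{w\in W^0_k(\la)}L\bigl(\mf l,[w^{-1}(\La(\la)+\rho)]^+-\rho\bigr).
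\]
\end{thm}

\section{Homology formulas in finite rank}\label{finite}

We now work over $\tg$, for arbitrary $m$ and $n$, with the real form $\mf u(m,n)$,
$\mf{sp}(n,\mathbb R)$ or $\mf{so}^*(2n)$. For a weight $\xi$ of $\tg$, define $\Psi_\xi$,
$\Phi_\xi$ and $W^0_k(\xi)$ as in Section~\ref{sec:main}, using $x=\xi+\rho$ and the roots of
$\tg$. The restriction of $\rho$ differs from the half sum of the positive roots by a weight
fixed by the Weyl group, so either may be used.

Let $L(\tg,\xi)$ be unitarizable, and in type D assume, as in \cite{HLT}, that
$\xi_{n-1}=\xi_n$. The possible $\xi$ are listed by the classification of Enright, Howe and
Wallach \cite{EHW}; see \cite[Theorem 2.5]{HLT} for it in the present coordinates. It shows
that, up to a multiple of the trace in type A, $\xi$ is the restriction of $\La(\la)$ for a
diagram $\la$ that fits and a real number $d$, and that one of the following holds.
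\begin{itemize}
\item[(1)] $d\in\Z_+$ and $\la$ is admissible.
\item[(2)] $d\notin\Z$ and $L(\tg,\xi)$ is a parabolic Verma module. In type D, moreover,
$\la'_1\le n-2$ and $d>\lfloor(\la'_1+n)/2\rfloor-1$.
\end{itemize}

\begin{thm}\label{enright}
For $\xi$ as above and $k\in\Z_+$, there is an isomorphism of $\mf l$-modules
\[
\HH_k\bigl(\um;L(\tg,\xi)\bigr)\cong
\bigoplus_{w\in W^0_k(\xi)}L\bigl(\mf l,[w^{-1}(\xi+\rho)]^+-\rho\bigr).
\]
\end{thm}

\begin{proof}
A multiple of the trace twists both sides by the same character, so we may ignore it.

In case (1), Section~\ref{trunc} and Proposition~\ref{diagram} show that the homology is the
sum of the $F(\mu)$ such that $\mu\sim\la$, $\inv(\mu)=k$ and $\mu$ fits. We claim that
$\Phi_\xi$ consists of the roots of $\tg$ in $\Phi$. These lie in $\Phi_\xi$, since
$\Psi_\xi\subset\Psi$. Conversely, let $\beta_{ij}\in\Phi_\xi$. Then $-x_i\in x_j+\N$, and
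every particle in $x_j+\N$ has its index in $I'$. So a root of $\Psi$ involving $i$ would lie
in $\Psi_\xi$, and likewise for $j$. If $i=j$, then $0\in x_j+\N$, so a long root of $\Psi$
would also lie in $\Psi_\xi$. Hence $\beta_{ij}\in\Phi$.

It follows that the reflections in $\Phi_\xi$ generate the standard parabolic subgroup $W'$
of $W(\la)$ that acts on the indices in $J\cap I'$. The only exception is that compact
reflections may be missing when $|\Phi_\xi|\le1$, and this changes neither the minimal coset
representatives nor their lengths. Thus $W^0_k(\xi)=W^0_k(\la)\cap W'$. Under
Lemma~\ref{weyl}, these elements give the $\mu$ obtained by negating only particles with
indices in $I'$. (In type D the particle $0$ is the largest $x_j$ with $j\in J$, so its index
lies in $J\cap I'$ whenever this set is nonempty.) These are the $\mu$ that fit, because a
diagram fits exactly when all $x_i(\emptyset)$ with $i\notin I'$ are among its particles.

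In case (2) the module is free over $S(\um)$, so it suffices to show that
$\Phi_\xi=\emptyset$. No noncompact root pairs integrally with $x$, unless the type is D and
$d\in\frac12+\Z$. In that case put $r=\la'_1$. Then $2d\ge r+n-2$, and $x_l=d+1-l$ for
$r<l\le n$, so $x_{r+1}\ge-x_n-1$. If $i<j\le n$ and $x_i+x_j<0$, then $|x_i|<-x_n$, and hence
$x_n<-x_i\le x_{r+1}$. Thus $-x_i=x_l$ for some $l\le n$, and $l\ne i$. The root
$\beta_{il}\in\Psi_\xi$ is not orthogonal to $\beta_{ij}$, so $\beta_{ij}\notin\Phi_\xi$.
\end{proof}

\end{document}
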